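\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}

\begin{document}
\title[Total reflexivity over cones of general curves]{Frobenius functors and total reflexivity over cones of general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D07, 13D02, 18G25, 14H50}
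\keywords{Frobenius functor, totally reflexive module, totally acyclic complex, projectively normal curve}

\begin{abstract}
We prove that the three conditions defining totally reflexive modules are independent over commutative rings. This holds over an explicit local algebra of length $12$, and over the homogeneous coordinate ring of a very general complex curve of genus $g\geq 5$ and degree $2g+2$ in $\PP^{g+2}$. In particular, there are excellent normal domains of dimension two that carry an acyclic complex of finitely generated free modules whose dual is not acyclic. The passage from artinian rings to normal domains is made by a Frobenius functor between derived categories.
\end{abstract}

\maketitle

\section{Introduction}

Totally reflexive modules go back to \cite{AB}; they are the finitely generated Gorenstein projective modules. Let $R$ be a noetherian ring and write $(-)^*=\Hom_R(-,R)$. A finitely generated $R$-module $M$ is \emph{totally reflexive} if it satisfies the following conditions:
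\begin{enumerate}
\item[(G1)] $\Ext^i(M,R)=0$ for all $i\geq 1$;
\item[(G2)] $\Ext^i(M^*,R)=0$ for all $i\geq 1$;
\item[(G3)] the evaluation map $\delta_M\colon M\rightarrow M^{**}$ is bijective.
\end{enumerate}

Avramov and Martsinkovsky \cite{AM} asked whether these conditions are \emph{independent}, that is, whether each of them can fail while the other two hold. Jorgensen and \c{S}ega \cite{JS06} constructed a commutative artinian ring over which (G1) can fail alone, and so can (G2). Ringel and Zhang \cite{RZ} showed that (G3) can fail alone over a six-dimensional noncommutative algebra. To our knowledge, it has remained open whether (G1) and (G2) imply (G3) over commutative rings.

The ring in \cite{JS06} is not Gorenstein at its only prime ideal, and one might hope that such phenomena disappear over domains. Indeed, the main theorem of \cite{Yos} asserts that over a generically Gorenstein commutative ring, the dual of an acyclic complex of finitely generated projective modules is acyclic. In that case, (G1) alone would imply total reflexivity. Lyle \cite{Lyle} calls this property of a ring (tac). He records that it is unknown whether an excellent generically Gorenstein ring can fail (tac), and whether the non-Gorenstein rings with (tac) are abundant or scarce. Finite generation is essential here: for a ring with a dualizing complex, the same property for arbitrary projective modules characterizes Gorenstein rings \cite{IK}.

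It is a theorem of Chen and Ren \cite{CR} that a faithful Frobenius functor preserves and reflects Gorenstein projective objects. Analogously, we transport a \emph{failure} of total reflexivity. Restriction along the quotient by a regular sequence is a Frobenius functor between derived categories, and it retains the exact cohomology of the dual of an acyclic complex in the cases we need; see Proposition~\ref{prop:Frob}. It therefore suffices to find artinian examples that are linear sections of good rings.

The first result completes the answer to the question of \cite{AM} for commutative rings. We write down a commutative local algebra of length $12$ and a module $M$ that satisfies (G1) and (G2), such that both the kernel and the cokernel of $\delta_M$ are simple; see Theorem~\ref{thm:artin}.

The second and main result shows that this behavior is the typical one for a classical family of normal surface singularities. For every $g\geq 5$, the three conditions are independent over the homogeneous coordinate ring of a very general complex curve of genus $g$ and degree $2g+2$ in $\PP^{g+2}$; see Theorem~\ref{thm:curve}. These rings are excellent normal domains that fail (tac). This answers the existence question in \cite{Lyle}, and shows that the assertion of \cite{Yos} fails even for such rings.

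Section~2 treats Frobenius functors. Section~3 contains the artinian example, together with a proof that its relevant property survives deformation of the algebra. In Section~4, we deform the example to a linear section of a curve of genus five, and then raise the genus by attaching conics.

\section{Frobenius pairs and biduality}

In this section, we encode the independence of the three conditions in a single complex, and move this complex along a Frobenius functor. From now on, all rings are commutative and noetherian.

Let $X=(X_i,\partial_i\colon X_i\rightarrow X_{i-1})$ be a complex of finitely generated projective $R$-modules. Its dual $X^*$ has $X_i^*$ in cohomological degree $i$. We call $X$ \emph{almost totally acyclic} if $X$ is acyclic and $H^i(X^*)=0$ for $i\neq 0,1$. The pair $(H^0(X^*),H^1(X^*))$ is then called the \emph{defect} of $X$.

\begin{lem}\label{lem:three}
Let $X$ be an almost totally acyclic complex over $R$. Set $M=\Cok(\partial_0^*)$ and $N=\Cok(\partial_0)$.
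\begin{enumerate}
\item The module $M$ satisfies {\rm (G1)} and {\rm (G2)}, and there is an exact sequence
$$0\longrightarrow H^0(X^*)\longrightarrow M\stackrel{\delta_M}\longrightarrow M^{**}\longrightarrow H^1(X^*)\longrightarrow 0.$$
\item The module $N$ satisfies {\rm (G2)} and {\rm (G3)}, and $\Ext_R^i(N,R)\simeq H^{i-1}(X^*)$ for $i\geq 1$.
\item If the defect of $X$ is not $(0,0)$, then {\rm (G1)}, {\rm (G2)} and {\rm (G3)} are independent over $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $X^*$ is exact in negative degrees, $\cdots\rightarrow X_{-1}^*\rightarrow X_0^*$ is a projective resolution of $M$. Its dual is $X_0\rightarrow X_{-1}\rightarrow\cdots$. This gives (G1) and $M^*=\Ker(\partial_0)$. Hence $\cdots\rightarrow X_2\rightarrow X_1$ is a projective resolution of $M^*$, and
$$\Ext^i_R(M^*,R)\simeq H^{i+1}(X^*)=0$$
for $i\geq 1$. Moreover, $M^{**}=\Ker(\partial_2^*)$, and $\delta_M\colon \Cok(\partial_0^*)\rightarrow \Ker(\partial_2^*)$ is induced by $\partial_1^*$. The exact sequence follows.

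(2) The resolution $\cdots\rightarrow X_0\rightarrow X_{-1}$ of $N$ yields the formula for $\Ext$, and also $N^*=\Ker(\partial_0^*)$. Thus $\cdots\rightarrow X_{-3}^*\rightarrow X_{-2}^*$ resolves $N^*$. Dualizing and using the acyclicity of $X$, we obtain (G2) and $N^{**}=\Ker(\partial_{-2})$. The map $\delta_N$ is induced by $\partial_{-1}$, so it is bijective.

(3) The module $M$ fails only (G3), and $N$ fails only (G1). Since $N$ is reflexive, $N^*$ fails only (G2).
\end{proof}

We use the terminology of \cite[Section~2]{CR}. Let $F\colon\mathcal{C}\rightarrow\mathcal{D}$ and $G\colon \mathcal{D}\rightarrow\mathcal{C}$ be additive functors, and let $\alpha$ and $\beta$ be autoequivalences of $\mathcal{C}$ and $\mathcal{D}$. Then $(F,G)$ is a \emph{Frobenius pair} of type $(\alpha,\beta)$ if $G$ has $F$ as a left adjoint and $\beta F\alpha$ as a right adjoint.

Let $S\rightarrow A$ be a module-finite ring homomorphism. The restriction functor $U\colon \mathbf{D}(A)\rightarrow\mathbf{D}(S)$ between derived categories has the left adjoint $A\otimes_S^{\mathbf L}-$ and the right adjoint $\RHom_S(A,-)$. We call $S\rightarrow A$ a \emph{derived Frobenius extension} of degree $c$ if $(A\otimes^{\mathbf L}_S-,U)$ is a Frobenius pair of type $({\rm Id},\Sigma^{-c})$, where $\Sigma$ is the suspension. In this case, the uniqueness of right adjoints gives an isomorphism
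\begin{align}\label{equ:Frob}
\RHom_S(A,S)\simeq \Sigma^{-c}A
\end{align}
in $\mathbf{D}(A)$.

\begin{exm}\label{exm:reg}
An ordinary Frobenius extension is a derived Frobenius extension of degree zero.

Let $A=S/(\theta_1,\dots,\theta_c)$ for a regular sequence $\theta_1,\dots,\theta_c$. The Koszul complex shows that $A$ is perfect over $S$ and that (\ref{equ:Frob}) holds. Therefore
$$\RHom_S(A,-)\simeq \RHom_S(A,S)\otimes^{\mathbf L}_S-\simeq \Sigma^{-c}A\otimes_S^{\mathbf L}-,$$
and $S\rightarrow A$ is a derived Frobenius extension of degree $c$.
\end{exm}

The next proposition is an analogue of \cite[Theorem~3.2]{CR}. The comparison of evaluation maps in its proof is familiar from quasi-Gorenstein homomorphisms \cite{AF}.

\begin{prop}\label{prop:Frob}
Let $S\rightarrow A$ be a derived Frobenius extension, and let $X$ be an almost totally acyclic complex over $A$ with defect $(H^0,H^1)$. Then there is an almost totally acyclic complex over $S$ whose defect is $(H^0,H^1)$, viewed as a pair of $S$-modules.
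\end{prop}

\begin{proof}
Let $M$ be the $A$-module attached to $X$ in Lemma~\ref{lem:three}(1). Take an injective resolution $S\rightarrow I$ and set $J=\Hom_S(A,I)$. This is a bounded below complex of injective $A$-modules, and (\ref{equ:Frob}) provides a quasi-isomorphism $\Sigma^{-c}A\rightarrow J$. For every complex $V$ of $A$-modules, adjunction gives $\Hom_S(V,I)\simeq\Hom_A(V,J)$. Applied twice, it identifies the evaluation maps
$${\rm ev}\colon M\longrightarrow \Hom_S(\Hom_S(M,I),I)\quad\mbox{and}\quad M\longrightarrow \Hom_A(\Hom_A(M,J),J).$$
By (G1), the complex $\Hom_A(M,J)$ is quasi-isomorphic to $\Sigma^{-c}\Hom_A(M,A)$. By (G2), the target of ${\rm ev}$ has cohomology only in degree zero, where ${\rm ev}$ induces the map $\delta_M$ of $A$-modules, up to sign. So the cone of ${\rm ev}$ has cohomology $H^0$ in degree $-1$, cohomology $H^1$ in degree $0$, and no other cohomology.

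In the rest of the proof, $(-)^*$ denotes the dual over $S$. Let $P\rightarrow M$ be a resolution by finitely generated projective $S$-modules. The complex $P^*$ is quasi-isomorphic to $\Hom_S(M,I)$, so its cohomology is finitely generated and lies in degree $c$. Choose a quasi-isomorphism $f\colon Q\rightarrow P^*$ with $Q$ a bounded above complex of finitely generated projective $S$-modules. Identifying $P$ with $P^{**}$, we have a commutative square
$$\xymatrix{
P\ar[r]^-{f^*}\ar[d] & Q^*\ar[d]\\
\Hom_S(\Hom_S(P,I),I)\ar[r] & \Hom_S(Q,I).
}$$
The lower arrow is induced by the quasi-isomorphism $Q\rightarrow P^*\rightarrow \Hom_S(P,I)$, and the right one by $S\rightarrow I$. Both are quasi-isomorphisms. The left arrow is the evaluation map of $P$, which is isomorphic to ${\rm ev}$ in $\mathbf{D}(S)$. Hence the cones of $f^*$ and ${\rm ev}$ have the same cohomology.

The cone of $f$ is an acyclic complex of finitely generated projective $S$-modules, and its dual is a shift of the cone of $f^*$. A suitable shift of it is the required complex.
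\end{proof}

\section{Defective chains over artinian algebras}

In this section, we construct almost totally acyclic complexes from $2\times 2$ matrices of linear forms, and study how they behave when the algebra varies.

Let $k$ be a field and $e\geq 2$. By a \emph{short algebra of width $e$} we mean a commutative graded algebra $A=k\oplus A_1\oplus A_2$, generated by $A_1$, with $\dim A_1=e$ and $\dim A_2=e-1$.

For a $2\times 2$ matrix $d$ with entries in $A_1$, write $d^{\rm T}$ for its transpose, and set
$$K(d)=\Ker(d\colon A_1^{\oplus 2}\longrightarrow A_2^{\oplus 2}).$$
The cokernel of this map has dimension $\dim K(d)-2$. We call $d$ \emph{regular} if $\dim K(d)=2$, and \emph{nondegenerate} if its rows are linearly independent over $k$ and so are its columns.

A \emph{defective chain} over $A$ is a sequence $(d_i)_{i\in\mathbb{Z}}$ of nondegenerate matrices subject to the following conditions:
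\begin{enumerate}
\item[(C1)] $d_id_{i+1}=0$ for all $i$;
\item[(C2)] $d_i$ is regular for all $i$, and $d_i^{\rm T}$ is regular for all $i\neq 1$;
\item[(C3)] $\dim K(d_1^{\rm T})=3$.
\end{enumerate}
The algebra $A$ is called \emph{defective} if it admits such a chain.

\begin{lem}\label{lem:chain}
Let $(d_i)$ be a defective chain over $A$. Then the complex $X$ with $X_i=A^{\oplus 2}$ and $\partial_i=d_i$ is almost totally acyclic with defect $(k,k)$.
\end{lem}

\begin{proof}
Let $d$ and $d'$ be nondegenerate matrices with $dd'=0$. The homology of
$$A^{\oplus 2}\stackrel{d'}\longrightarrow A^{\oplus 2}\stackrel{d}\longrightarrow A^{\oplus 2}$$
is graded. It vanishes in degree zero, since the columns of $d$ are independent. In degree one it has dimension $\dim K(d)-2$, since the columns of $d'$ are independent. In degree two it has dimension $\dim K(d')-2$. Taking $(d,d')=(d_i,d_{i+1})$ gives $H_i(X)=0$. Taking $(d,d')=(d_{i+1}^{\rm T},d_i^{\rm T})$ shows that $H^i(X^*)$ is one-dimensional for $i=0,1$ and zero otherwise.
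\end{proof}

Let $\Lambda$ be the short algebra of width $6$ in which $\Lambda_1$ has basis $v,z,x,y,s,t$ and $\Lambda_2$ has basis $u_1,\dots,u_5$, with
\begin{equation}\label{equ:table}
\begin{gathered}
vz=u_1,\quad vx=2u_2,\quad vy=u_3,\quad vs=u_4+3u_5,\quad vt=u_4+u_5,\\
zx=u_2,\quad zy=u_3,\quad zs=u_4,\quad zt=-u_5,\quad x^2=u_4-u_5,\quad ys=-u_2.
\end{gathered}
\end{equation}
All other products of two basis elements of $\Lambda_1$ are zero. For $\lambda\in k$, set
$$d(\lambda)=\begin{pmatrix} v & \lambda x\\ y & -z\end{pmatrix}.$$
Matrices of this shape, with $\lambda$ running through a geometric progression, come from \cite{JS04,JS06} and originate in \cite{GP}. The table (\ref{equ:table}) is chosen so that $d(\lambda)$ and its transpose cease to be regular in different progressions, and so that $\Lambda$ is smoothable; the latter is Lemma~\ref{lem:smooth}.

\begin{thm}\label{thm:artin}
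Let $k$ have characteristic zero. Then the matrices $d_i=d(2^{2-i})$ form a defective chain over $\Lambda$. Consequently, {\rm (G1)}, {\rm (G2)} and {\rm (G3)} are independent over $\Lambda$. More precisely, the module $M=\Cok(d(4)^{\rm T})$ satisfies {\rm (G1)} and {\rm (G2)}, while $\Ker(\delta_M)\simeq k\simeq\Cok(\delta_M)$.
\end{thm}

\begin{proof}
Every $d(\lambda)$ is nondegenerate. The relations $v^2=z^2=xy=0$, $vx=2zx$ and $vy=zy$ give $d(2\lambda)d(\lambda)=0$, so (C1) holds.

Let $a,b\in \Lambda_1$ have coordinates $a_1,\dots,a_6$ and $b_1,\dots,b_6$ in the basis $v,z,x,y,s,t$. In the basis $u_1,\dots,u_5$, we have
\begin{align*}
va&=(a_2,\;2a_3,\;a_4,\;a_5+a_6,\;3a_5+a_6), & za&=(a_1,\;a_3,\;a_4,\;a_5,\;-a_6),\\
xa&=(0,\;2a_1+a_2,\;0,\;a_3,\;-a_3), & ya&=(0,\;-a_5,\;a_1+a_2,\;0,\;0).
\end{align*}

The pair $(a,b)$ lies in $K(d(\lambda))$ if and only if $va+\lambda xb=0$ and $ya=zb$. These equations amount to
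\begin{gather*}
a_2=a_4=b_1=b_5=b_6=0,\quad b_4=a_1,\quad 2a_3=-\lambda b_2,\\
b_3=-a_5,\quad a_6=(\lambda-1)a_5,\quad (\lambda+1)a_5=0.
\end{gather*}
For $\lambda\neq -1$, the free parameters are $a_1$ and $b_2$, and so $d(\lambda)$ is regular.

The pair $(a,b)$ lies in $K(d(\lambda)^{\rm T})$ if and only if $va+yb=0$ and $\lambda xa=zb$. These equations amount to
\begin{gather*}
a_2=a_5=a_6=b_1=b_4=0,\quad b_3=2\lambda a_1,\quad a_4=-b_2,\\
b_5=b_6=\lambda a_3,\quad (\lambda-2)a_3=0.
\end{gather*}
Thus $\dim K(d(\lambda)^{\rm T})$ is $2$ for $\lambda\neq 2$, and is $3$ for $\lambda=2$.

The number $2^{2-i}$ is never $-1$, and it equals $2$ only for $i=1$. This proves (C2) and (C3). The remaining assertions follow from Lemmas~\ref{lem:chain} and~\ref{lem:three}.
\end{proof}

Defective chains lift along certain small extensions. For a linear functional $\ell$ on $A_1$ and a matrix $d$ over $A_1$, we denote by $\ell(d)$ the scalar matrix obtained by applying $\ell$ to the entries.

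\begin{lem}\label{lem:lift}
Let $\pi\colon A'\rightarrow A$ be a graded surjection of short algebras, whose kernel has a basis $w_1\in A'_1$, $w_2\in A'_2$. Assume that there is a linear functional $\ell$ on $A_1$ with $aw_1=\ell(\pi(a))w_2$ for all $a\in A'_1$. If $A$ has a defective chain $(d_i)$ such that every $\ell(d_i)$ is invertible, then $A'$ is defective.
\end{lem}

\begin{proof}
Lift each $d_i$ to a matrix $\hat d_i$ over $A'_1$. Then $\hat d_i\hat d_{i+1}=w_2b_i$ for a scalar matrix $b_i$. We look for scalar matrices $c_i$ such that the lifts $d'_i=\hat d_i+w_1c_i$ satisfy (C1). Since $w_1^2=0$, this means
$$b_i+\ell(d_i)c_{i+1}+c_i\ell(d_{i+1})=0.$$
Starting from $c_0=0$, these equations can be solved recursively in both directions.

The matrices $d'_i$ are nondegenerate, as their images are. The map $(kw_1)^{\oplus 2}\rightarrow (kw_2)^{\oplus 2}$ induced by $d'_i$ is $\ell(d_i)$, which is bijective. The snake lemma gives $K(d'_i)\simeq K(d_i)$, and the same applies to the transposes. So (C2) and (C3) hold.
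\end{proof}

For the rest of the paper, we take $k=\CC$. A property holds for a \emph{very general} point of an irreducible variety if it holds outside a countable union of proper closed subsets. Such a union never exhausts the variety.

Set $E=\CC^e$, and let $\GG_e$ be the Grassmannian of $(e-1)$-dimensional quotient spaces of $\Sym^2E$. We regard its points as the short algebras $A$ of width $e$ with $A_1=E$.

\begin{prop}\label{prop:deform}
Let $\rho\colon Z\rightarrow \GG_e$ be a morphism from an irreducible variety. If the closure of $\rho(Z)$ contains a defective algebra, then $\rho(\zeta)$ is defective for very general $\zeta\in Z$.
\end{prop}

\begin{proof}
The preimage of a proper closed subset of $\overline{\rho(Z)}$ is a proper closed subset of $Z$. So we may assume that $Z$ is a closed subvariety of $\GG_e$, containing an algebra $A^\circ$ with a defective chain $(d_i^\circ)$. Let $W$ be the space of $2\times 2$ matrices over $E$; it has dimension $4e$.

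For $n\geq 1$, let $U_n\subseteq Z\times W$ be the set of pairs $(A,d_0)$ such that $d_0$ belongs to a sequence $(d_i)_{-n\leq i\leq n}$ of nondegenerate matrices over $A$ that satisfies (C1) and (C2) in this range, and has $\dim K(d_1^{\rm T})\leq 3$. Such a sequence is obtained from $d_0$ by the following recursion:
\begin{itemize}
\item for $i\geq 0$, the columns of $d_{i+1}$ form a basis of $K(d_i)$;
\item for $i\leq 0$, the columns of $d_{i-1}^{\rm T}$ form a basis of $K(d_i^{\rm T})$.
\end{itemize}
Other choices of bases multiply each $d_i$ on both sides by invertible scalar matrices, which affects none of the conditions.

The set $U_n$ is open. Indeed, near one of its points the spaces $K(d_0)$ form a vector bundle of rank two, being the kernels of a surjection of vector bundles. So $d_1$ extends to a matrix of regular functions on a neighborhood. Repeating this finitely often, in both directions, extends the whole sequence. The remaining conditions are lower bounds on ranks, and hence are open.

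Let $D\subseteq U_1$ be the locus where $d_1^{\rm T}$ is not regular. Since $d_1^{\rm T}d_0^{\rm T}=0$, the matrix $d_1^{\rm T}$ induces a map
$$E^{\oplus 2}/\langle\mbox{columns of } d_0^{\rm T}\rangle\longrightarrow A_2^{\oplus 2}$$
between spaces of dimension $2e-2$. Locally, $D$ is the zero set of the determinant of this map. The point $(A^\circ,d_0^\circ)$ lies in $D$ and in every $U_n$, whereas $(A^\circ,d_3^\circ)$ lies in $U_1\setminus D$. Hence $D$ has pure codimension one in $U_1$, and its fiber over $A^\circ$ has dimension at most $4e-1$.

Take an irreducible component $D'$ of $D$ through $(A^\circ,d_0^\circ)$. It has dimension $\dim Z+4e-1$, and it has a nonempty fiber over $Z$ of dimension at most $4e-1$. By the theorem on fiber dimensions, $D'\rightarrow Z$ is dominant. Each $D'\setminus U_n$ is a proper closed subset of $D'$. So there is a dense open subset $Z_n\subseteq Z$ over which the fibers of $D'$ are nonempty of dimension $4e-1$, while those of $D'\setminus U_n$ have smaller dimension.

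Let $A\in\bigcap_n Z_n$. The fiber of $D'$ over $A$ is not a countable union of closed subsets of smaller dimension. Thus it contains a point $(A,d_0)$ lying in every $U_n$. Starting from $d_0$, the recursion can be continued indefinitely, and it yields a defective chain.
\end{proof}

\section{Homogeneous coordinate rings of general curves}

In this section, we show that defective algebras occur as linear sections of cones over smooth curves, and deduce the main theorem. For standard facts on curves, we refer to \cite{ACGH,ACG}.

Let $C$ be a smooth connected projective curve of genus $g\geq 2$, and let $L$ be a line bundle of degree $2g+2$. Then $H^1(L^n)=0$ for $n\geq 1$, and $L$ embeds $C$ in $\PP^{g+2}$. By Castelnuovo's theorem, the embedding by a complete linear system of degree at least $2g+1$ is projectively normal; see \cite{Mum}. So the homogeneous coordinate ring of $C$ is
$$S_C=\bigoplus_{n\geq 0}H^0(C,L^n).$$
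It is a two-dimensional normal domain, hence Cohen--Macaulay, and it is regular away from the vertex. Two sections $\theta_1,\theta_2$ of $L$ without common zeros form a regular sequence in $S_C$. By Riemann--Roch, $S_C/(\theta_1,\theta_2)$ has Hilbert function $(1,g+1,g)$, so it is a short algebra of width $g+1$.

Let $\mathcal{H}_g$ be the open subset of the Hilbert scheme that parametrizes smooth connected nondegenerate curves of genus $g$ and degree $2g+2$ in $\PP^{g+2}$. Its points are given by a curve, a line bundle of degree $2g+2$ and a basis of sections. It is irreducible, because the moduli space of curves is irreducible.

\begin{thm}\label{thm:curve}
Let $g\geq 5$, and let $C\in\mathcal{H}_g$ be very general. Let $R$ be the ring $S_C$, its localization at the vertex, or its completion there. Denote by $\CC$ the residue field at the vertex.
\begin{enumerate}
\item There is an acyclic complex $X$ of finitely generated projective $R$-modules with $H^0(X^*)\simeq\CC\simeq H^1(X^*)$ and $H^i(X^*)=0$ for all other $i$.
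\item There is a finitely generated $R$-module $M$ with $\Ext_R^i(M\oplus M^*,R)=0$ for all $i\geq 1$, which fits into an exact sequence
$$0\longrightarrow\CC\longrightarrow M\stackrel{\delta_M}\longrightarrow M^{**}\longrightarrow \CC\longrightarrow 0.$$
\item The conditions {\rm (G1)}, {\rm (G2)} and {\rm (G3)} are independent over $R$.
\end{enumerate}
\end{thm}

Let $\mathcal{H}_g^\circ\subseteq \mathcal{H}_g$ be the dense open subset of curves on which the first two coordinates $\theta_1,\theta_2$ have no common zero. The other $g+1$ coordinates give a basis of the degree one part of $S_C/(\theta_1,\theta_2)$. We obtain a map
$$\rho_g\colon \mathcal{H}_g^\circ\longrightarrow\GG_{g+1},\quad C\longmapsto S_C/(\theta_1,\theta_2).$$
It is a morphism. Indeed, the spaces $H^0(L)$ and $H^0(L^2)$ form vector bundles by cohomology and base change, and the degree two part of $\rho_g(C)$ is the cokernel of the map
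\begin{align}\label{equ:coker}
(\theta_1,\theta_2)\colon H^0(L)^{\oplus 2}\longrightarrow H^0(L^2),
\end{align}
which has constant rank. We denote by $Z_g$ the closure of the image of $\rho_g$.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By Proposition~\ref{prop:closure} below, $Z_g$ contains a defective algebra. By Proposition~\ref{prop:deform}, the algebra $S_C/(\theta_1,\theta_2)$ is defective for very general $C$. It has an almost totally acyclic complex with defect $(\CC,\CC)$ by Lemma~\ref{lem:chain}. Example~\ref{exm:reg} and Proposition~\ref{prop:Frob} give (1) for $S_C$, and flat base change gives it for the two local rings. Now (2) and (3) follow from Lemma~\ref{lem:three}.
\end{proof}

\begin{cor}\label{cor:dim}
For every $n\geq 2$, there is a complete Cohen--Macaulay normal local domain of dimension $n$ that fails {\rm (tac)}, and that has a module of depth zero satisfying {\rm (G1)} and {\rm (G2)}.
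\end{cor}

\begin{proof}
Let $R$ be the complete ring in Theorem~\ref{thm:curve}; it is normal since $S_C$ is excellent. Apply Proposition~\ref{prop:Frob} to the quotient map $R[[t_1,\dots,t_{n-2}]]\rightarrow R$, and then use Lemma~\ref{lem:three}(1).
\end{proof}

\begin{rem}
(1) Cones over curves were used by Takahashi and Watanabe \cite{TW} to construct totally reflexive modules that are not free.

(2) The degree $2g+2$ is forced. By \cite[Theorem~A]{CV}, a non-Gorenstein local ring with $\mathfrak{m}^3=0\neq\mathfrak{m}^2$ that has a nonzero minimal acyclic complex of finitely generated free modules has Hilbert function of the form $(1,r+1,r)$. For a linearly normal curve of genus $g\geq 2$ and degree $n\geq 2g+1$, an artinian reduction by linear forms has Hilbert function $(1,n-g-1,g)$. So the local ring at the vertex has no such complex unless $n=2g+2$.

(3) We make no claim that the bound $g\geq 5$ is optimal, and the proof does not produce an explicit curve.
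\end{rem}

It remains to find a defective algebra in $Z_g$. We first pass from $\Lambda$ to finite sets of points.

Let $B$ be a commutative $\CC$-algebra of dimension $2e$. We call a tuple $f=(f_1,\dots,f_e)$ in $B$ \emph{admissible} if the span $V$ of $1,f_1,\dots,f_e$ has dimension $e+1$ and the products $f_if_j$ span $B/V$. Then
$${\rm gr}(B,f)=\CC\oplus V/\CC\oplus B/V,$$
with the induced multiplication, is a point of $\GG_e$. The admissible tuples in the product algebra $\CC^{2e}$ form an open subset $\mathcal{V}_e$ of an affine space, and ${\rm gr}$ defines a morphism $\gamma_e\colon\mathcal{V}_e\rightarrow\GG_e$.

\begin{lem}\label{lem:smooth}
The algebra $\Lambda$ lies in the closure of $\gamma_6(\mathcal{V}_6)$.
\end{lem}

\begin{proof}
For $\tau\in\CC$, consider the algebra
$$B_\tau=\frac{\CC[a,b]}{(a^2-\tau a,\,b^2-\tau b)}\times\frac{\CC[c]}{(c^3-\tau)}\times\frac{\CC[m,n]}{(m^2-\tau m,\,mn,\,n^2-\tau n)}\times\frac{\CC[w]}{(w^2-\tau w)}.$$
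For every $\tau$, the four factors have the bases $\{1,a,b,ab\}$, $\{1,c,c^2\}$, $\{1,m,n\}$ and $\{1,w\}$, with structure constants polynomial in $\tau$. For $\tau\neq 0$, we have $B_\tau\simeq\CC^{12}$. Let $f=(v,z,x,y,s,t)$, where
\begin{align*}
v&=(0,2,1,3), & x&=(ab,c,0,0), & s&=(b,0,n,w),\\
z&=(0,1,1,0), & y&=(a,0,m,0), & t&=(0,c^2,-n,w).
\end{align*}
These six elements, together with $1$ and
\begin{gather*}
u_1=(0,2,1,0),\quad u_2=(0,c,0,0),\quad u_3=(0,0,m,0),\\
u_4=(0,0,n,0),\quad u_5=(0,0,0,w),
\end{gather*}
form a basis of $B_\tau$. In $B_0$, we compute
\begin{gather*}
v^2=3v-2z,\quad z^2=z,\quad vz=u_1,\quad vx=2u_2,\quad zx=u_2,\quad vy=zy=u_3,\\
vs=u_4+3u_5,\quad zs=u_4,\quad vt=2t+u_4+u_5,\quad zt=t-u_5,\\
x^2=t+u_4-u_5,\quad ys=x-u_2,
\end{gather*}
and all other products of two entries of $f$ vanish. Modulo $V$, this is the table (\ref{equ:table}). So $f$ is admissible in $B_0$, and ${\rm gr}(B_0,f)=\Lambda$.

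It follows that $f$ is admissible for all $\tau$ in a Zariski neighborhood of $0$. On this neighborhood, $\tau\mapsto{\rm gr}(B_\tau,f)$ is a morphism to $\GG_6$, and its values at $\tau\neq 0$ lie in $\gamma_6(\mathcal{V}_6)$.
\end{proof}

The passage from points to curves rests on the classical Gale duality between a hyperplane section of a curve and its canonical image; see \cite{EP}, and compare \cite{Ste}.

\begin{lem}\label{lem:Gale}
We have $\gamma_6(\mathcal{V}_6)\subseteq Z_5$.
\end{lem}

\begin{proof}
Equip $\CC^{12}$ with the standard bilinear form. Let $U\subseteq\CC^{12}$ be a five-dimensional subspace on which no coordinate vanishes identically. The coordinates define points $p_1,\dots,p_{12}$ in the projective space $\PP^4$ whose space of linear forms is $U$. Let $\mathcal{U}$ be the set of those $U$ for which these points impose twelve independent conditions on quadrics, and the three-dimensional space of quadrics through them cuts out a smooth complete intersection curve. The set $\mathcal{U}$ is open in the Grassmannian, and is stable under rescaling the coordinates of $\CC^{12}$.

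The set $\mathcal{U}$ is nonempty. To see this, take a smooth complete intersection of three quadrics in $\PP^4$. The quadrics restrict to a twelve-dimensional space of sections on it, so twelve general points of this curve have the required property.

For general $U$, the space $U^\perp$ contains a vector with no zero coordinate. After rescaling, we find $U\in\mathcal{U}$ with $1\in U^\perp$. Consequently, the tuples $f\in\mathcal{V}_6$ with $V^\perp\in\mathcal{U}$ form a dense open subset of $\mathcal{V}_6$. It suffices to show that $\gamma_6(f)$ lies in the image of $\rho_5$ for such $f$.

Set $U=V^\perp$, and let $C\subseteq\PP^4$ be the corresponding curve. It is a canonical curve of genus five, so $H^0(\omega_C)=U$. Trivialize $\omega_C$ at the points $p_i$ so that evaluation is the inclusion $U\subseteq\CC^{12}$. Set $L=\mathcal{O}_C(p_1+\dots+p_{12})$, and let $\theta_1$ be its canonical section. Taking residues identifies the fiber of $\omega_C\otimes L$ at $p_i$ with $\CC$, and thereby trivializes $L$ at $p_i$.

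The evaluation map $H^0(L)\rightarrow\CC^{12}$ has kernel $\CC\theta_1$, so its image has dimension seven. By the residue theorem, this image is orthogonal to $U$. Hence it is $V$. Choose sections $\theta_2,\sigma_1,\dots,\sigma_6$ that evaluate to $1,f_1,\dots,f_6$. Together with $\theta_1$, they form a basis of $H^0(L)$ and define a point of $\mathcal{H}_5^\circ$. Since $H^1(L)=0$, evaluation gives an isomorphism $H^0(L^2)/\theta_1H^0(L)\simeq\CC^{12}$. It carries $\theta_2H^0(L)$ onto $V$, and $\sigma_i\sigma_j$ to $f_if_j$. Thus $S_C/(\theta_1,\theta_2)=\gamma_6(f)$.
\end{proof}

\begin{prop}\label{prop:closure}
For every $g\geq 5$, the variety $Z_g$ contains a defective algebra.
\end{prop}

\begin{proof}
For $g=5$, the algebra $\Lambda$ will do, by Theorem~\ref{thm:artin} and Lemmas~\ref{lem:smooth} and~\ref{lem:Gale}. We assume the statement for $g$ and prove it for $g+1$.

For a general curve $C\in\mathcal{H}_g^\circ$, the map $\varphi=\theta_1/\theta_2\colon C\rightarrow\PP^1$ is simply branched, since a general pencil of hyperplanes is a Lefschetz pencil. By Proposition~\ref{prop:deform}, we may choose such a curve for which $A=\rho_g(C)$ has a defective chain $(d_i)$.

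\emph{Step 1: choosing two points.} Let $\Gamma$ be the curve of pairs $(p,q)$ of distinct points of $C$ such that $\varphi(p)=\varphi(q)$, and this value is neither $\infty$ nor a branch value. The monodromy group of $\varphi$ is transitive and generated by transpositions, so it is the full symmetric group. Hence $\Gamma$ is irreducible. For $(p,q)\in\Gamma$, the functional
$$\ell_{pq}(\sigma)=(\sigma/\theta_2)(p)-(\sigma/\theta_2)(q)$$
on $H^0(L)$ kills $\theta_1$ and $\theta_2$. So it is a functional on $A_1$.

We claim that for each $i$, the regular function $(p,q)\mapsto\det\ell_{pq}(d_i)$ on $\Gamma$ is nonzero. Consider the determinant of $d_i$ in the polynomial ring $\Sym A_1$; it is a quadratic form $Q$ on the dual space of $A_1$. If $Q=0$, then $d_i$ is the product of a column and a row, by unique factorization. One of the two factors is constant for degree reasons, which contradicts nondegeneracy. So $Q\neq 0$.

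Let $\{p_1,\dots,p_{2g+2}\}$ be the fiber of $\varphi$ over a number $\kappa\in\CC$ that is not a branch value. If $\sigma/\theta_2$ is constant on this fiber, then $\sigma$ is a linear combination of $\theta_2$ and $\theta_1-\kappa\theta_2$. Thus the functionals $\ell_{p_1p_j}$ span the dual space of $A_1$. Their differences are again of the form $\ell_{pq}$. If $Q$ vanished on all the $\ell_{pq}$, polarization would give $Q=0$. This proves the claim.

As $\Gamma$ is uncountable, there is $(p,q)\in\Gamma$ such that $\ell=\ell_{pq}$ makes every $\ell(d_i)$ invertible. Subtracting a multiple of $\theta_2$ from $\theta_1$ does not change $A$, so we may assume that $\theta_1$ vanishes at $p$ and $q$.

\emph{Step 2: attaching a conic.} Let $\xi,\eta$ be coordinates on $\PP^1$. Form a nodal curve $C'=C\cup\PP^1$ by identifying $p$ with $(1:0)$ and $q$ with $(0:1)$. It has arithmetic genus $g+1$. Glue $L$ and $\mathcal{O}_{\PP^1}(2)$ to a line bundle $L'$ of degree $2g+4$, by identifying $\theta_2$ with $\xi^2$ at $p$ and with $\eta^2$ at $q$. Then
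$$\theta'_1=(\theta_1,\xi\eta)\quad\mbox{and}\quad\theta'_2=(\theta_2,\xi^2+\eta^2)$$
are sections of $L'$ without common zeros. The exact sequences
$$0\longrightarrow\mathcal{O}_{\PP^1}(2n-2)\longrightarrow L'^{\,n}\longrightarrow L^n\longrightarrow 0$$
show that $H^1(L'^{\,n})=0$ for $n\geq 1$. They also show that $S'=\bigoplus_{n\geq 0}H^0(L'^{\,n})$ maps onto $S_C$. The kernel is generated by $w_1=(0,\xi\eta)$, and is free of rank one over $T=\CC[\xi^2,\xi\eta,\eta^2]$, where $S'$ acts by restriction to $\PP^1$.

Set $A'=S'/(\theta'_1,\theta'_2)$. Since $\theta_1,\theta_2$ is a regular sequence on $S_C$, we obtain an exact sequence
$$0\longrightarrow \big(T/(\xi\eta,\xi^2+\eta^2)\big)\,w_1\longrightarrow A'\longrightarrow A\longrightarrow 0.$$
Here $T/(\xi\eta,\xi^2+\eta^2)=\CC[\varepsilon]/(\varepsilon^2)$, and a form $a_0\xi^2+a_1\xi\eta+a_2\eta^2$ has the class $(a_0-a_2)\varepsilon$. Hence a section of $L'$ that restricts to $\sigma$ on $C$ multiplies $w_1$ to $\ell(\sigma)w_2$, where $w_2=\varepsilon w_1$. As $\ell\neq 0$, the algebra $A'$ is generated in degree one, so it is a short algebra of width $g+2$. By Lemma~\ref{lem:lift}, it is defective.

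\emph{Step 3: smoothing.} Projective nodal curves are smoothable; see \cite[Chapter~XI]{ACG}. So there is a flat projective family over a smooth connected pointed curve $(\Delta,0)$, with fiber $C'$ over $0$ and with smooth connected fibers elsewhere. Write $L'$ as the line bundle of a divisor supported at smooth points of $C'$. After an \'etale base change, these points extend to sections, and so $L'$ extends to the family.

We have $H^1(L')=H^1(L'^{\,2})=0$. After shrinking $\Delta$, the spaces of sections of the line bundle and of its square on the fibers therefore form trivial vector bundles. Extend a basis of $H^0(L')$ beginning with $\theta'_1,\theta'_2$ to a frame. After shrinking again, its first two members have no common zeros. Each fiber over $\Delta\setminus\{0\}$ then defines a point of $\mathcal{H}^\circ_{g+1}$.

The cokernel of (\ref{equ:coker}) has dimension $g+1$ on every fiber, including $C'$. We thus get a morphism $\Delta\rightarrow\GG_{g+2}$ that sends $0$ to $A'$, and all other points into the image of $\rho_{g+1}$. So $A'\in Z_{g+1}$.
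\end{proof}

The same conclusions hold for two other generic families of rings.

\begin{exm}
Let $e\geq 6$. By Proposition~\ref{prop:closure}, the Grassmannian $\GG_e$ contains a defective algebra. Applying Proposition~\ref{prop:deform} to the identity map, we see that (G1), (G2) and (G3) are independent over a very general short algebra of width $e$.

A general tuple $f\in\mathcal{V}_e$ defines $2e$ distinct points $(1:f_1(j):\dots:f_e(j))$ in $\PP^e$. The first coordinate is a non-zerodivisor in their homogeneous coordinate ring, and the quotient by it is $\gamma_e(f)$. For a general $C\in\mathcal{H}^\circ_{e-1}$, the section $\theta_1$ has $2e$ distinct zeros, and evaluation at them shows that $\rho_{e-1}(C)$ lies in the image of $\gamma_e$. This image therefore contains a defective algebra. By Propositions~\ref{prop:deform} and~\ref{prop:Frob}, the three conditions are independent over the homogeneous coordinate ring of $2e$ very general points in $\PP^e$, which is a reduced ring of dimension one.
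\end{exm}

\end{document}
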